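# Coisotropic classes and rational curves on irreducible symplectic varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Grady and Voisin have conjectured that projective irreducible symplectic manifolds contain many Lagrangian and coisotropic subvarieties. We prove two partial results. First, for every deformation type and every codimension up to half the dimension, we write down non-zero *algebraic* coisotropic classes. They account for all rational coisotropic classes, as far as intersection with classes of degree 2 can detect. Secondly, we examine the construction of coisotropic subvarieties from rational curves. Every generically reduced component of the space of rational curves sweeps out an algebraically coisotropic subvariety. Reducedness cannot be dropped: on certain deformations of $(K3)^{[n]}$ there are components that sweep out less than half the dimension. The conjectures themselves remain open.

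## 1 Introduction

Let $X$ be a projective irreducible symplectic manifold of dimension $2n$. Thus $X$ is simply connected and $H^0(\Omega^2_X)$ is generated by a symplectic form $\sigma$. A subvariety $Z\subset X$ is *coisotropic* if $T_z Z^{\perp}\subset T_zZ$ at every smooth point $z$. In that case its codimension $k$ is at most $n$, and $Z$ is *Lagrangian* if $k=n$. The subspaces $T_zZ^\perp$ form the *characteristic foliation*, and $Z$ is *algebraically coisotropic* if the general leaf is algebraic.

The double EPW-sextics of O'Grady [OG] give a basic example: the fixed surface of the covering involution is Lagrangian, and it is present on the general member of a locally complete family. The classification problem that motivated [OG] was solved in [DHMV]; see also [FWZ]. Much less is known about subvarieties. O'Grady conjectured that every $X$ is covered by Lagrangian subvarieties (see [Vo2]). Voisin [Vo1] conjectured that $X$ contains algebraically coisotropic subvarieties of every codimension $k\le n$, with leaves made of rationally equivalent points.

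We have not been able to prove either conjecture, and the results below fall well short of them. They concern two preliminary questions. Do the required algebraic classes exist? How far does the standard construction by rational curves reach?

Following [Vo1], call $z\in H^{k,k}(X)$ *coisotropic* if $\sigma^{n-k+1}z=0$. The class of a coisotropic subvariety has this property. Let $q$ be Beauville's form, and write $\tau=\sum_j\tau_j$ for the square root of the Todd class, with $\tau_j\in H^{4j}(X;\mathbb Q)$. By Nieper-Wißkirchen [NW] there are positive rational numbers $c_X,r$ such that

$$\int_X\tau\, e^{y}=\frac{c_X}{n!}\Big(r+\frac{q(y)}2\Big)^n,\qquad y\in H^2(X;\mathbb C).\tag{1.1}$$

For $0\le k\le n$ and $D\in H^{1,1}(X)$ put

$$\lambda_k(D):=\sum_{0\le j\le k/2}\Big(-\frac{q(D)}{2r}\Big)^{j}\,\frac{\tau_j\,D^{k-2j}}{(k-2j)!}.\tag{1.2}$$

This is homogeneous of degree $k$ in $D$. It therefore defines a linear map $\lambda_k\colon \mathrm{Sym}^k NS(X)_{\mathbb Q}\to H^{2k}(X;\mathbb Q)$, whose image consists of algebraic classes.

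**Theorem 1.1.** *Let $X$ be as above, of arbitrary deformation type, and let $0\le k\le n$.*

1. *The map $\lambda_k$ is injective and its image consists of coisotropic classes.*
2. *For every rational coisotropic class $z\in H^{k,k}(X)$ there is a unique $P\in \mathrm{Sym}^kNS(X)_{\mathbb Q}$ such that $z-\lambda_k(P)$ is orthogonal to the subring generated by $H^2(X)$.*

Voisin [Vo1] constructed coisotropic Hodge classes from divisors and the class in $H^4(X)$ dual to $q$. Their algebraicity depends on that of the latter class, whereas (1.2) involves only divisors and Chern classes. The theorem is a short consequence of a result of Markman [Ma] and Beckmann [Be]. For $k=n$ and $q(D)=-2r$, expression (1.2) is the one appearing in the formula of Song and Oberdieck [Ob] for the class of a Lagrangian $\mathbb P^n$.

Now we turn to rational curves. Let $\mathcal H$ be an irreducible component of the scheme $\mathrm{Hom}(\mathbb P^1,X)$ parametrizing non-constant maps. Its *locus* $W_{\mathcal H}$ is the closure of the union of the images of these maps. Using Ran's dimension estimate [Ra], Amerik and Verbitsky [AV] proved that deformations of *minimal* rational curves sweep out a coisotropic subvariety; see also [CMP]. If this held for all components, every rationally connected subvariety of dimension $k$ would produce a coisotropic subvariety of codimension at least $k$. The next result shows that minimality can be replaced by reducedness, and that some hypothesis is needed.

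**Theorem 1.2.**

1. *Suppose that $\mathrm{Hom}(\mathbb P^1,X)$ is reduced at the general point $f$ of $\mathcal H$. Then $W_{\mathcal H}$ is algebraically coisotropic, and its codimension is the number of summands of positive degree in $f^*T_X$. Two general points of a general leaf are joined by a curve of $\mathcal H$.*
2. *Let $g\ge2$, $k\ge3$ and $n=(g-1)k^2+k$. There is a projective deformation $X$ of $(K3)^{[n]}$ such that infinitely many components $\mathcal H$ satisfy*
$$\dim W_{\mathcal H}\le n+1-(g-1)(k-2).\tag{1.3}$$
*If $(g-1)(k-2)\ge2$, these loci are not coisotropic and $\mathrm{Hom}(\mathbb P^1,X)$ is generically non-reduced along these components.*

Theorem 1.1 is proved in Section 2, and Item (1) of Theorem 1.2 in Section 3. In Section 4 we study a contraction of a moduli space of sheaves on a $K3$ surface, and in Section 5 we deduce Item (2). Section 6 contains examples.

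## 2 Coisotropic classes

We recall two known results. Let $\widetilde H:=\mathbb C\alpha\oplus H^2(X;\mathbb C)\oplus\mathbb C\beta$. Extend $q$ by declaring $\alpha,\beta$ isotropic and orthogonal to $H^2$, with $q(\alpha,\beta)=-1$. For $x\in H^2(X;\mathbb C)$ define $e_x\in\mathfrak{so}(\widetilde H)$ by

$$e_x(\alpha)=x,\qquad e_x(y)=q(x,y)\beta\quad (y\in H^2),\qquad e_x(\beta)=0 .$$

Let $\eta\in\mathfrak{so}(\widetilde H)$ be equal to $1$ on $\sigma,\beta$, to $-1$ on $\bar\sigma,\alpha$, and to $0$ on $H^{1,1}$.

* **(a)** (Looijenga–Lunts [LL], Verbitsky [Ve].) The Lie algebra $\mathfrak{so}(\widetilde H)$ acts on $H^*(X;\mathbb C)$ so that $e_x$ is cup product with $x$ and $\eta$ is multiplication by $p-n$ on $H^{p,p'}$. Moreover $y^{n+1}=0$ whenever $y\in H^2$ and $q(y)=0$.
* **(b)** (Markman [Ma], Beckmann [Be].) Every element of $\mathfrak{so}(\widetilde H)$ that annihilates $\alpha+r\beta$ annihilates $\tau$.

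**Proposition 2.1.** *For every $D\in H^{1,1}(X)$ the class $\lambda_k(D)$ is coisotropic, and for every $y\in H^2(X;\mathbb C)$*

$$\int_X\lambda_k(D)\,y^{2n-k}=\frac{(2n-k)!\,c_X}{2^{n-k}\,k!\,(n-k)!}\;q(D,y)^k\,q(y)^{n-k}.\tag{2.1}$$

*Proof.* By homogeneity and continuity we may assume that $q(D)=-2r$, with $D$ a complex class. Then $\lambda_k(D)$ is the component of degree $2k$ of $e^D\tau$.

Scale $\sigma$ so that $q(\sigma,\bar\sigma)=1$, and define $\Lambda\in\mathfrak{so}(\widetilde H)$ by

$$\Lambda(u):=q(\bar\sigma,u)\,\alpha-q(\alpha,u)\,\bar\sigma .$$

Evaluating on $\alpha,\beta,\sigma,\bar\sigma$ and $H^{1,1}$ shows that $[e_\sigma,\Lambda]=\eta$ and that $(e_\sigma,\eta,\Lambda)$ is an $\mathfrak{sl}_2$-triple. We have

$$\exp(e_D)(\alpha+r\beta)=\alpha+D+\Big(r+\frac{q(D)}2\Big)\beta=\alpha+D,$$

and $\Lambda(\alpha+D)=0$. Applying (b) to $\exp(-e_D)\Lambda\exp(e_D)$ gives $\Lambda(e^D\tau)=0$.

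Since $\Lambda$ is homogeneous of degree $-2$, it annihilates $\lambda_k(D)$. This class has weight $k-n$ for $\eta$, so it is annihilated by $e_\sigma^{\,n-k+1}$. Hence it is coisotropic.

Finally, (1.1) applied to $D+y$ reads

$$\int_X e^D\tau\,e^y=\frac{c_X}{n!}\Big(q(D,y)+\frac{q(y)}{2}\Big)^n .$$

The terms of degree $2n-k$ in $y$ give (2.1). ∎

*Proof of Theorem 1.1.* Use $q$ to view $P\in\mathrm{Sym}^kNS(X)_{\mathbb Q}$ as a polynomial on $H^2(X)$. By (2.1), the integral $\int_X\lambda_k(P)y^{2n-k}$ is a fixed non-zero rational multiple of $P(y)q(y)^{n-k}$. Together with Proposition 2.1 this proves Item (1) and the uniqueness in Item (2).

Let $z$ be rational and coisotropic, and put $\Phi(y):=\int_Xz\,y^{2n-k}$. By the last assertion of (a), all derivatives of $\Phi$ of order less than $n-k$ vanish on the irreducible quadric $q=0$. Thus $\Phi=q^{n-k}F$, with $F$ a rational form of degree $k$.

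Since $z$ is coisotropic, $\Phi(y+t\sigma)$ has degree at most $n-k$ in $t$. For general $y$ the polynomial $q(y+t\sigma)=q(y)+2tq(y,\sigma)$ has degree exactly one. Therefore $F(y+t\sigma)=F(y)$.

The directions in which $F$ is constant form a subspace defined over $\mathbb Q$. It contains $\sigma$, so it contains the transcendental space $NS(X)^\perp$. This means that $F\in\mathrm{Sym}^kNS(X)_{\mathbb Q}$, and a rational multiple of $F$ is the required $P$. ∎

## 3 Unobstructed rational curves

We prove Item (1) of Theorem 1.2. Write $W=W_{\mathcal H}$. For $f\in\mathcal H$ let

$$E_{>0}\subset E_{\ge0}\subset E:=f^*T_X$$

be the sums of the summands of positive, respectively non-negative, degree. The form $\sigma$ makes $E$ self-dual, and every pairing $\mathcal O(a)\otimes\mathcal O(b)\to\mathcal O$ with $a+b>0$ vanishes. Comparing ranks we obtain

$$E_{\ge 0}^{\perp}=E_{>0}.\tag{3.1}$$

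Let $\mathcal H^0\subset\mathcal H$ be the open set where $\mathrm{Hom}(\mathbb P^1,X)$ is smooth and $E$ has the generic splitting type. It is dense by hypothesis. Let $c$ be the rank of $E_{>0}$ on $\mathcal H^0$. The tangent space to $\mathcal H^0$ at $f$ is all of $H^0(E)$; this is where reducedness is used.

**Claim 3.1.** *The variety $W$ is coisotropic of codimension $c$. The curves of $\mathcal H^0$ are tangent to its characteristic foliation.*

*Proof.* The map $df\colon\mathcal O(2)\to E$ has image in $E_{>0}$. Hence the differential of the evaluation map $\mathbb P^1\times\mathcal H^0\to X$ at $(t,f)$ has image $(E_{\ge0})_t$. So $\dim W=2n-c$, and $T_{f(t)}W=(E_{\ge0})_t$ whenever $f(t)$ is a smooth point of $W$. Both assertions now follow from (3.1). ∎

Shrink $\mathcal H^0$ so that $f(0)$ and $f(\infty)$ are smooth points of $W$, and consider

$$\mathcal H^0\to W\times W,\qquad f\mapsto(f(0),f(\infty)).$$

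Each positive summand of $E$ contributes $2$ to the rank of the differential, and each trivial summand contributes $1$. The image $\Gamma$ therefore has dimension $2c+(2n-2c)=2n$. Its fiber $\Gamma_x$ over a general $x\in W$ is a constructible set of dimension $c$.

By Claim 3.1, $\Gamma_x$ lies in the leaf through $x$, which is a connected immersed manifold of dimension $c$. Thus $\Gamma_x$ contains an open piece of the leaf. By the identity principle the Zariski closure of the leaf is irreducible of dimension $c$, and $\Gamma_x$ is dense in it. This proves Item (1). ∎

## 4 A contraction of a moduli space of sheaves

Fix $g\ge2$ and $k\ge3$, and put

$$n:=(g-1)k^2+k,\qquad d:=n-(g-1)k-1.\tag{4.1}$$

We use a contraction of the kind studied by Arbarello and Saccà [AS], obtained by specializing the polarization.

### 4.1 The contraction

Let $S$ be a $K3$ surface with $\mathrm{Pic}(S)=\mathbb ZC\oplus\mathbb ZR$, where

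$$C^2=2g-2,\qquad C\cdot R=1,\qquad R^2=-2 .$$

Such an $S$ exists by surjectivity of the period map. The lattice $C^\perp$ is generated by a class of square $-(2g-2)(4g-3)$, so it contains no root, and we may assume that $C$ is ample. Then $R$ is effective of degree one, hence a smooth rational curve.

There is no isotropic class $e$ with $e\cdot C=1$, because $\mathrm{Pic}(S)$ has discriminant $-(4g-3)$. By Saint-Donat [SD], $|C|$ is then base-point free, so it has smooth connected members.

Let $\mathcal A$ be the category of $C$-semistable sheaves $F$ of pure dimension one with $\chi(F)=c_1(F)\cdot C$. It is abelian of finite length, and its simple objects are the $C$-stable sheaves. Riemann–Roch and Serre duality give

$$\mathrm{ext}^1(F,F')=c_1(F)\cdot c_1(F')+\hom(F,F')+\hom(F',F),\qquad F,F'\in\mathcal A .\tag{4.2}$$

Put $G:=\mathcal O_R$, and let $E$ be a line bundle with $\chi(E)=2g-2$ on a smooth member of $|C|$. Both are simple objects of $\mathcal A$.

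Let $\gamma:=kC+R$. This class is primitive and ample, and $\gamma^2=2n-2$. Let $H:=C-\epsilon R$, with $\epsilon>0$ small and rational. Denote by $X$ and $\overline X$ the moduli spaces of one-dimensional sheaves with $c_1=\gamma$ and $\chi=\gamma\cdot C$ that are semistable for $H$ and for $C$ respectively.

Only finitely many classes $\gamma'$ occur as first Chern classes of subsheaves. So for $\epsilon$ small, a subsheaf with $\chi>\gamma'\cdot C$ destabilizes for $H$, and one with $\chi<\gamma'\cdot C$ has strictly smaller $H$-slope. A subsheaf with $\chi=\gamma'\cdot C$ has the same $H$-slope only if $\gamma'$ is proportional to $\gamma$. Since $\gamma$ is primitive, this does not happen for proper non-zero subsheaves.

Consequently every $H$-semistable sheaf is $H$-stable and belongs to $\mathcal A$. By Yoshioka [Yo], $X$ is a projective irreducible symplectic manifold deformation equivalent to $(K3)^{[n]}$. Taking Jordan–Hölder factors in $\mathcal A$ defines a morphism

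$$\pi\colon X\to\overline X .$$

### 4.2 The dimensions of the fibers

The following estimate adapts Crawley-Boevey's count by top-type [CB].

**Lemma 4.1.** *Let $y=[\bigoplus_i T_i^{k_i}]\in\overline X$, where the $T_i$ are pairwise non-isomorphic simple objects, and let $t_i:=c_1(T_i)$. Suppose that for each $i$ either $k_i=1$ or $t_i^2\ge0$. Then*

$$\dim\pi^{-1}(y)\le n-\sum_i\Big(\frac{k_it_i^2}{2}+1\Big).\tag{4.3}$$

*Proof.* Every $F\in\pi^{-1}(y)$ has a filtration $0=F_0\subset\dots\subset F_h=F$ with

$$F_s/F_{s-1}\cong T_{i_s}^{m_s},\qquad \hom(F_s,T_{i_s})=m_s\ge1 .$$

To construct it, choose a simple quotient $T$ of $F$, pass to the kernel of $F\to T\otimes\mathrm{Hom}(F,T)^\vee$, and repeat.

Fix one of the finitely many possible sequences $(i_s,m_s)$. Let $\mathfrak M_s$ be the stack of filtered sheaves $F_0\subset\dots\subset F_s$ of this type.

If $s'<s$ is the last index with $i_{s'}=i_s$, put $z_s:=m_{s'}$. If there is no such index, put $z_s:=0$. Then

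$$\hom(F_{s-1},T_{i_s})\le z_s .\tag{4.4}$$

Indeed, in the first case $F_{s-1}/F_{s'}$ has no factor $T_{i_s}$, so restriction to $F_{s'}$ is injective on homomorphisms to $T_{i_s}$. In the second case $F_{s-1}$ has no such factor.

Write $T=T_{i_s}$ and $m=m_s$. The fiber of $\mathfrak M_s\to\mathfrak M_{s-1}$ is open in the quotient stack of $\mathrm{Ext}^1(T^m,F_{s-1})$ by $\mathrm{Hom}(T^m,F_{s-1})\rtimes GL_m$. By (4.2) and (4.4), its dimension is at most

$$m\,t_{i_s}\cdot c_1(F_{s-1})+mz_s-m^2 .$$

Summing over $s$ we find

$$\dim\mathfrak M_h\le\frac{\gamma^2}2-\sum_s\frac{m_s^2\,t_{i_s}^2}{2}+\sum_s(m_sz_s-m_s^2).\tag{4.5}$$

Fix $i$, and let $\mu_1,\dots,\mu_l$ be the successive $m_s$ with $i_s=i$. Their contribution to the last sum in (4.5) is

$$-\tfrac12\Big(\mu_1^2+\mu_l^2+\sum_{a<l}(\mu_a-\mu_{a+1})^2\Big)\le-1 .$$

Our hypothesis also gives $\sum_a\mu_a^2\,t_i^2\ge k_it_i^2$. Hence

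$$\dim\mathfrak M_h\le n-1-\sum_i\Big(\frac{k_it_i^2}{2}+1\Big).$$

Forgetting the filtration is a representable morphism, and the sheaves in $X$ have automorphism group $\mathbb C^*$. Adding $1$ gives (4.3). ∎

Let $U\subset\overline X$ be the set of polystable sheaves all of whose direct summands have first Chern class $aC+bR$ with $0\le a\le k$ and $b\in\{0,1\}$. Its complement is a finite union of images of products of projective moduli spaces, so $U$ is open. It contains $y_0:=[E^k\oplus G]$. Let

$$\Sigma:=\{[T^k\oplus G]\ :\ T\in\mathcal A\text{ simple},\ c_1(T)=C\}\subset U .$$

By (4.2) we have $\dim\Sigma\le2g$.

**Proposition 4.2.** *The fibers of $\pi$ over $U$ have dimension at most $d$. Those over $U\setminus\Sigma$ have dimension at most $d-1$.*

*Proof.* A point of $U$ has exactly one simple factor of class $a_0C+R$, and it has multiplicity one. Its other factors have classes $a_iC$ and multiplicities $k_i$, for $1\le i\le l$, where $a_0+\sum k_ia_i=k$. Lemma 4.1 applies, and the sum in (4.3) is

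$$(g-1)\Big(a_0^2+\sum_{i\ge1}k_ia_i^2\Big)+a_0+l\ \ge\ (g-1)k+1 .$$

Equality requires $a_0+l=1$ and $a_i\le1$ for all $i$. Since $k>1$, this forces $a_0=0$, $l=1$, $a_1=1$. The only object of $\mathcal A$ of class $R$ is $G$, so the point lies in $\Sigma$. ∎

**Proposition 4.3.** *The fiber $\pi^{-1}(y_0)$ contains a rational variety of dimension $d$.*

*Proof.* Consider sequences $G=F_0\subset F_1\subset\dots\subset F_k$ given by extensions

$$0\to F_{i-1}\to F_i\to E\to0\tag{4.6}$$

such that the length-two object $F_i/F_{i-2}$ is non-split. Here $F_{-1}=0$.

We claim that the only non-zero subobjects of $F_i$ in $\mathcal A$ are $F_0,\dots,F_i$. Suppose this holds for $F_{i-1}$, and let $K\subset F_i$ surject onto $E$. If $K\cap F_{i-1}\subset F_{i-2}$, then $K$ splits $F_i/F_{i-2}$, which is excluded. Hence $K=F_i$, and the claim follows by induction.

It follows that $\hom(E,F_i)=0$, and that $\hom(F_i,E)$ is $0$ for $i=0$ and $1$ for $i\ge1$. Also $\mathrm{End}(F_i)=\mathbb C$. Indeed, after subtracting a scalar an endomorphism vanishes on $G$. Its image then has no factor $G$, so it is zero.

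By (4.2),

$$\mathrm{ext}^1(E,F_0)=1,\qquad \mathrm{ext}^1(E,F_{i-1})=(i-1)(2g-2)+2\quad(i\ge2).$$

For $i\ge2$ the cokernel of $\mathrm{Ext}^1(E,F_{i-1})\to\mathrm{Ext}^1(E,E)$ embeds in $\mathrm{Hom}(F_{i-2},E)^\vee$, so it has dimension at most $1$. Since $\mathrm{ext}^1(E,E)=2g$, the map is non-zero. The admissible extensions (4.6) therefore form a non-empty open subset of $\mathbb P\,\mathrm{Ext}^1(E,F_{i-1})$.

All the Ext groups have constant dimension and $\mathrm{Hom}(E,F_{i-1})=0$, so universal extensions exist [La]. We obtain a family of sheaves $F_k$ over a tower $B$ of open subsets of projectivized vector bundles. Thus $B$ is rational, and

$$\dim B=\sum_{i=2}^k\big((i-1)(2g-2)+1\big)=(g-1)k(k-1)+k-1=d .$$

The filtration of $F_k$ is unique and each $F_i$ has only scalar endomorphisms. Hence distinct points of $B$ give non-isomorphic sheaves.

Finally, the $H$-slope of $G$ is $1/(1+2\epsilon)<1$, while that of $E$ exceeds $1$. So for $i<k$ the $H$-slope of $F_i$ is smaller than that of $F_k$. By the discussion in Subsection 4.1, $F_k$ is $H$-stable. We get an injective morphism $B\to\pi^{-1}(y_0)$, and the closure of its image is the required variety. ∎

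## 5 Proof of Theorem 1.2

It remains to prove Item (2). Take $X$ as in Section 4, and let $Y\subset\pi^{-1}(y_0)$ be the variety of Proposition 4.3. The idea is that a rational curve through enough general points of $Y$ cannot be a limit of curves lying in smaller fibers.

Embed $X$ in $\mathbb P^N$. The sum of the degrees of the irreducible components of a fiber of $\pi$ is bounded by some $\delta$. Let $\mathcal C$ be the Chow variety of effective $(d-1)$-cycles of degree at most $\delta$ in $\mathbb P^N$.

By Proposition 4.2, every fiber over $U\setminus\Sigma$ is contained in the support of a cycle of $\mathcal C$. For this, replace the components of dimension less than $d-1$ by suitable cones over them.

**Claim 5.1.** *There is a map $f\colon\mathbb P^1\to Y$ whose image is not contained in the support of any cycle of $\mathcal C$.*

*Proof.* Let $m>\dim\mathcal C$. The $m$-tuples of points of $Y$ lying on a common cycle of $\mathcal C$ form a set of dimension at most $\dim\mathcal C+m(d-1)<md$. So $m$ general points of $Y$ lie on no such cycle. Since $Y$ is rational, they lie on a rational curve in $Y$. ∎

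Let $\mathcal V\subset\mathrm{Hom}(\mathbb P^1,X)$ be the set of non-constant maps $f'$ such that:

* $\pi\circ f'$ is constant, with value in $U$;
* the image of $f'$ is not contained in the support of any cycle of $\mathcal C$.

The first condition is open, because constancy of $\pi\circ f'$ is the vanishing of a degree. The second is open because $\mathcal C$ is proper.

The set $\mathcal V$ contains the map $f$ of Claim 5.1 and its compositions with all finite covers $\mathbb P^1\to\mathbb P^1$. These have unbounded degree, so $\mathcal V$ meets infinitely many irreducible components $\mathcal H$.

Every map in $\mathcal V$ has image in $\pi^{-1}(\Sigma)$. Hence, if $\mathcal H$ meets $\mathcal V$, its locus lies in the closure of $\pi^{-1}(\Sigma)$. By Proposition 4.2 and (4.1),

$$\dim W_{\mathcal H}\le 2g+d=n+1-(g-1)(k-2).$$

This is (1.3). If $(g-1)(k-2)\ge2$ then $\dim W_{\mathcal H}<n$, so $W_{\mathcal H}$ is not coisotropic. By Item (1), $\mathrm{Hom}(\mathbb P^1,X)$ is then non-reduced at the general point of $\mathcal H$. ∎

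## 6 Examples

### 6.1 Double EPW-sextics

Let $X$ be a smooth double EPW-sextic with hyperplane class $h$. Then $c_X=1$, $r=5/4$, $q(h)=2$ and $\tau_1=c_2(X)/24$. Formulas (1.2) and (2.1) give

$$\lambda_2(h)=\frac{h^2}{2}-\frac{c_2(X)}{30},\qquad\int_X\lambda_2(h)\,h^2=4 .$$

The ring $H^*(X;\mathbb Q)$ is generated by $H^2$. So if $X$ has Picard number one, Theorem 1.1 shows that every rational Lagrangian class is a multiple of $\lambda_2(h)$. The fixed surface of the covering involution has degree $40$ by [OG]. Its class is therefore $10\lambda_2(h)=5h^2-c_2(X)/3$, in agreement with Ferretti [Fe].

### 6.2 Small loci

For $g=2$ and $k=4$, Theorem 1.2 gives a variety of dimension $40$ with components of the space of rational curves whose loci have dimension at most $19$. For $k=4$ and arbitrary $g$ we have $n=16g-12$ and $\dim W_{\mathcal H}\le14g-9$. Thus the gap between $n$ and the dimension of the locus can grow linearly with $n$.
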